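\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sphere}{\mathbb{S}}
\newcommand{\Torus}{\mathbb{T}}
\DeclareMathOperator{\width}{width}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{example}[definition]{Example}
\newtheorem{remark}[definition]{Remark}

\title{Wide torical bands over the round sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gromov's band inequality bounds the width of a torical band in the unit sphere $\Sphere^n$ by $2\pi/n$, while his examples have width of order $n^{-3/2}$. He conjectured that the optimal order is $n^{-1-\alpha}$ for some $\alpha>0$. We show that the corresponding statement is false for bands which map to the sphere by a Riemannian submersion: there are such bands of width $c/n$, and fibres of dimension $o(n)$ suffice for width $n^{-1-o(1)}$. The conjecture as originally stated, which concerns the case of zero-dimensional fibres, is not settled here.
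\end{abstract}

\maketitle

\section{Introduction}

A torical band is a Riemannian manifold $V$ diffeomorphic to a torus times a closed interval, and its width is the distance between its two boundary components. M.~Gromov \cite{Gromov18} showed that an $n$-dimensional torical band with scalar curvature at least $n(n-1)$ has width at most $2\pi/n$. His proof uses the minimal hypersurface descent of R.~Schoen and S.-T.~Yau \cite{SY} and the torical symmetrization of M.~Gromov and H.~B.~Lawson \cite{GL}. The constant is optimal, but the extremal bands are far from having constant sectional curvature.

It is much less clear how wide a torical band in the unit sphere $\Sphere^n$ can be. For $n=3$, J.~Zhu \cite{Zhu} proved the sharp bound $\pi/2$. For large $n$, Gromov constructed bands of width $cn^{-3/2}$ by repeatedly taking products and boundaries of tubes. He conjectured that the maximal width is asymptotic to $n^{-1-\alpha}$ for some $\alpha>0$, see \cite[Section 3]{Gromov18}. In other words, the scalar curvature bound should fail to give the right order of magnitude.

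A local isometry into $\Sphere^n$ is the same thing as a Riemannian submersion with zero-dimensional fibres. This places the problem in a one-parameter family:

\begin{definition}[Torical $k$-width] \ \\
Suppose $(X^n,g)$ is a Riemannian manifold and $k\geq 0$. We denote by $\width_k(X)$ the supremum of the widths of all torical bands $V$ of dimension $n+k$ which admit a Riemannian submersion $F:V\to X$. The map $F$ is not required to be surjective.
\end{definition}

In this notation, Gromov's results read
\[
cn^{-3/2}\leq \width_0(\Sphere^n)\leq \frac{2\pi}{n}.
\]

\begin{remark}[Connection to path lifting] \ \\
(i) Let $F:V\to X$ be a Riemannian submersion from a band of width $d$, and let $v\in V$ have distance $d/2$ from one boundary component. Then every path of length less than $d/2$ which starts at $F(v)$ has a horizontal lift starting at $v$. Thus, for each $k$, the quantity $\width_k(X)$ measures up to which length paths in $X$ can be lifted to a thickened torus.

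(ii) Multiplication of a band by a circle shows that $\width_k(X)$ is nondecreasing in $k$.

(iii) Horizontal curves in $V$ project to curves of the same length. Hence the size of the fibres can be increased freely, but the metric in the horizontal directions is prescribed by $X$. Proposition \ref{prop:criterion} identifies the constraint which remains.
\end{remark}

Our main theorem shows that the order $1/n$ is attained once the fibres have dimension comparable to $n$.

\begin{theorem}[Wide bands over the sphere] \ \\
There is a universal constant $c>0$ such that
\[
\width_k(\Sphere^n)\geq c\,n^{-3/2}\sqrt{\frac{k}{\log(2en/k)}}
\]
for all $n\geq 2$ and $1\leq k\leq n$. The submersions can be chosen to take values in an open hemisphere.
\label{thm:main}
\end{theorem}

The cases $k=n$ and $k=\lceil n/\log n\rceil$ give the following consequence:

\begin{corollary}[Failure of the conjectured decay for submersions] \ \\
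There is a universal constant $c>0$ such that $\width_n(\Sphere^n)\geq c/n$ for all $n\geq 2$. Moreover, there is a sequence $k_n=o(n)$ with $\width_{k_n}(\Sphere^n)\geq n^{-1-o(1)}$.
\end{corollary}

More precisely, for $0<\alpha\leq \frac12$ and $\varepsilon>0$, an estimate of the form $\width_k(\Sphere^n)\leq Cn^{-1-\alpha}$ cannot hold for large $n$ and $k\geq n^{1-2\alpha+\varepsilon}$.

We state plainly what is not proved. Theorem \ref{thm:main} gives no new information for $k=0$, so it neither proves nor disproves Gromov's conjecture. Nor do we prove an upper bound of order $1/n$ for $k\geq 1$, since the scalar curvature of the total space is not controlled. The theorem does show that a proof of the conjecture has to use the equidimensionality of the map; the path lifting property alone is not enough.

The construction has two steps. In the first we run Gromov's iteration from \cite{Gromov18} with $\ell_p$-circles in place of round circles, where $p$ is of order $\log n$. The resulting band is thin only at points where its conormal is concentrated on few coordinates. In the second step we project the band orthogonally to a subspace which contains no concentrated vectors. Such subspaces exist by the theorems of B.~Kashin \cite{Kashin} and of A.~Garnaev and E.~Gluskin \cite{GG}. Almost Euclidean sections of $\ell_p$-balls were used earlier by Gromov \cite{Gromov22} for a related purpose, namely to construct immersions of small curvature in high codimension.

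In Section 2 we reduce the construction of the metric to a condition on covectors. In Section 3 we construct the bands and estimate their conormals. In Section 4 we choose the projection and prove Theorem \ref{thm:main}.

\section{Submersion metrics and conormals}

Let $(X,g)$ be a Riemannian manifold, let $V$ be a compact manifold with boundary, and let $F:V\to X$ be a smooth submersion. The pull-back $F^*:T^*_{F(v)}X\to T_v^*V$ is injective, and its images form a subbundle $\mathcal{E}\subset T^*V$. We equip $\mathcal{E}$ with the inner product for which $F^*$ is an isometry.

A Riemannian metric on $V$ makes $F$ a Riemannian submersion if and only if the dual inner product on $T^*V$ restricts to the given inner product on $\mathcal{E}$. We call an inner product on $T^*V$ with this property admissible.

\begin{proposition}[Criterion for a submersion metric] \ \\
Let $t:V\to\R$ be a smooth function and let $\Lambda>0$. The following statements are equivalent:
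\begin{itemize}
\item[(i)] There is a Riemannian metric on $V$ for which $F$ is a Riemannian submersion and $|dt|<\Lambda$.
\item[(ii)] If $v\in V$ and $\xi\in T^*_{F(v)}X$ satisfy $dt_v=F^*\xi$, then $|\xi|_g<\Lambda$.
\end{itemize}
\label{prop:criterion}
\end{proposition}

\begin{proof}
If (i) holds and $dt_v=F^*\xi$, then $|\xi|_g=|dt_v|<\Lambda$.

Conversely, suppose that (ii) holds, and fix $v\in V$. We first choose a complement $\mathcal{C}_v$ of $\mathcal{E}_v$ in $T^*_vV$, together with an inner product on $\mathcal{C}_v$. If $dt_v\in\mathcal{E}_v$, the choice is arbitrary. If $dt_v\notin\mathcal{E}_v$, we choose $\mathcal{C}_v$ to contain $dt_v$, and we scale its inner product so that $|dt_v|<\Lambda$. In both cases the orthogonal sum $\mathcal{E}_v\oplus\mathcal{C}_v$ satisfies $|dt_v|<\Lambda$; in the first case this follows from (ii).

We extend $\mathcal{C}_v$ and its inner product to a smooth complement of $\mathcal{E}$ near $v$. By continuity, this gives an admissible inner product with $|dt|<\Lambda$ on a neighborhood of $v$.

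Both admissibility and the inequality $|dt|^2<\Lambda^2$ are preserved under convex combinations of inner products on $T^*V$. A partition of unity therefore yields a global inner product with both properties. Its dual is the required Riemannian metric.
\end{proof}

\begin{corollary}[Lower bound for the width] \ \\
Suppose $V=\Torus^{m-1}\times[-\frac12,\frac12]$, and let $t$ denote the projection to the interval. If $F:V\to X^n$ is a submersion satisfying condition (ii) in Proposition \ref{prop:criterion}, then
\[
\width_{m-n}(X)\geq \frac{1}{\Lambda}.
\]
\label{cor:width}
\end{corollary}

\begin{proof}
We equip $V$ with the metric from Proposition \ref{prop:criterion}. The function $t$ changes by $1$ along each curve joining the two boundary components. Since $|dt|<\Lambda$, each such curve has length at least $1/\Lambda$.
\end{proof}

For a local diffeomorphism, condition (ii) is a restriction at every point. For $k\geq 1$, it is a restriction only at the points where $t$ is critical along the fibre of $F$.

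\section{Torical bands in the cube}

Throughout this section, $p\geq 2$ is an even integer. We write $\|\cdot\|_p$ for the $\ell_p$-norm and $|\cdot|$ for the Euclidean norm, and we identify covectors on $\R^m$ with vectors. Since $p$ is even, the unit circle of $\|\cdot\|_p$ in $\R^2$ is a smooth curve. We fix a regular parametrization $\gamma:\Sphere^1\to\R^2$ of this curve.

\begin{lemma}[Rolling an interval into a disc] \ \\
For $\rho>0$, the map
\[
S_\rho:(-\rho,\rho)\times\Sphere^1\to\R^2,\qquad S_\rho(z,\varphi)=(\rho+z)\,\gamma(\varphi),
\]
is a diffeomorphism onto $\{y\in\R^2: 0<\|y\|_p<2\rho\}$. Moreover, we have
\[
|dz(w)|\leq \|dS_\rho(w)\|_p
\]
for every tangent vector $w$.
\label{lem:roll}
\end{lemma}

\begin{proof}
The inverse map is given by $z=\|y\|_p-\rho$ and $\varphi=\gamma^{-1}(y/\|y\|_p)$, and it is smooth for $y\neq 0$. The function $y\mapsto\|y\|_p$ is $1$-Lipschitz with respect to $\|\cdot\|_p$. This gives the inequality.
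\end{proof}

In the next step we apply this map to many coordinates at the same time.

\begin{lemma}[Iterated rolling] \ \\
Suppose $j\geq 0$ and $1\leq m\leq 2^j$. There is an embedding
\[
\Phi:\Torus^{m-1}\times(-1,1)\to(-2^j,2^j)^m
\]
such that
\begin{equation}
|dt(w)|\leq\|d\Phi(w)\|_p
\label{eq:lipschitz}
\end{equation}
for every tangent vector $w$, where $t$ denotes the coordinate on $(-1,1)$.
\label{lem:iterate}
\end{lemma}

\begin{proof}
We argue by induction on $j$. For $j=0$ we have $m=1$, and we take $\Phi(t)=t$.

Suppose that the assertion holds for $j$. It remains to treat the dimensions $2^j<m\leq 2^{j+1}$. We put $\rho=2^j$ and $r=m-\rho$, so that $1\leq r\leq\rho$. Let $\Psi=(z_1,\dots,z_\rho)$ be the embedding in dimension $\rho$ provided by the induction hypothesis. We introduce $r$ new circle variables $\varphi_1,\dots,\varphi_r$ and define
\[
\Phi=\bigl(S_\rho(z_1,\varphi_1),\dots,S_\rho(z_r,\varphi_r),z_{r+1},\dots,z_\rho\bigr).
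\]
The domain of this map is $\Torus^{\rho-1}\times(-1,1)\times\Torus^r=\Torus^{m-1}\times(-1,1)$, and the target has dimension $2r+(\rho-r)=m$.

Since $|z_i|<\rho$, Lemma \ref{lem:roll} shows that $\Phi$ is a composition of two embeddings, and that each coordinate of $\Phi$ lies in $(-2\rho,2\rho)$. The same lemma gives
\[
\|d\Phi(w)\|_p^p=\sum_{i=1}^r\|d(S_\rho(z_i,\varphi_i))(w)\|_p^p+\sum_{i=r+1}^\rho|dz_i(w)|^p\geq\sum_{i=1}^\rho|dz_i(w)|^p.
\]
By the induction hypothesis, the right hand side is at least $|dt(w)|^p$.
\end{proof}

The size of the cube does not depend on $p$, whereas the estimate \eqref{eq:lipschitz} becomes stronger as $p$ increases. For $p$ of order $\log m$ we obtain a bound for the $\ell_1$-norm of the conormal.

\begin{proposition}[Estimate of the conormal] \ \\
For each $m\geq 2$ there is an embedding $\Phi:\Torus^{m-1}\times[-\frac12,\frac12]\to\R^m$ with the following properties:
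\begin{itemize}
\item[(i)] $|\Phi|<2m^{3/2}$.
\item[(ii)] If $\ell\in\R^m$ satisfies $dt=\Phi^*\ell$ at some point, then $\|\ell\|_1\leq 2$.
\end{itemize}
\label{prop:conormal}
\end{proposition}

\begin{proof}
We choose an even integer $p\geq\log_2m$ and apply Lemma \ref{lem:iterate} with $j=\lceil\log_2m\rceil$. Since $2^j<2m$, each coordinate of $\Phi$ has absolute value less than $2m$. This proves (i).

Suppose that $dt=\Phi^*\ell$ at some point, and let $y\in\R^m$. The differential of $\Phi$ is invertible, so we may write $y=d\Phi(w)$. Using \eqref{eq:lipschitz}, we obtain
\[
|\langle\ell,y\rangle|=|dt(w)|\leq\|y\|_p\leq m^{1/p}\|y\|_\infty\leq 2\|y\|_\infty.
\]
If we choose $y$ to be the vector of signs of $\ell$, assertion (ii) follows.
\end{proof}

The following two examples show where the exponents $\frac32$ and $1$ come from.

\begin{example}[Zero-dimensional fibres] \ \\
The inequality $|\ell|\leq\|\ell\|_1$ shows that the band in Proposition \ref{prop:conormal} has Euclidean width at least $\frac12$. After scaling it into the unit ball, we obtain a band of width at least $\frac14m^{-3/2}$. This is the order of Gromov's examples.
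\end{example}

\begin{example}[Conormals with equal coordinates] \ \\
At a point where all coordinates of the conormal $\ell$ have the same absolute value, we have $|\ell|=m^{-1/2}\|\ell\|_1\leq 2m^{-1/2}$. At such points the estimate in the previous example improves by the factor $\sqrt m$, which is precisely the gap between $m^{-3/2}$ and $m^{-1}$.
\end{example}

\section{Existence of wide bands}

We now choose a projection for which condition (ii) in Proposition \ref{prop:criterion} involves only conormals which are spread over many coordinates. We use the following estimate for Gelfand widths. For $k$ proportional to $m$ it is due to Kashin \cite{Kashin}, and in the form stated here it is due to Garnaev and Gluskin \cite{GG}; see also \cite[Chapter 10]{FR}.

\begin{theorem}[Kashin, Garnaev--Gluskin] \ \\
There is a universal constant $C_0$ with the following property. For all $1\leq k<m$ there is a linear subspace $E\subset\R^m$ of dimension $m-k$ such that
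\[
|\ell|\leq C_0\sqrt{\frac{\log(em/k)}{k}}\;\|\ell\|_1
\]
for all $\ell\in E$.
\label{thm:GG}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $n\geq 2$ and $1\leq k\leq n$. We put $m=n+k$ and
\[
K=C_0\sqrt{\frac{\log(em/k)}{k}}.
\]
Let $E\subset\R^m$ be the $n$-dimensional subspace from Theorem \ref{thm:GG}, and let $P:\R^m\to E$ be the orthogonal projection. Let $\Phi$ be the embedding of $V=\Torus^{m-1}\times[-\frac12,\frac12]$ from Proposition \ref{prop:conormal}. We define
\[
F_0=\frac{1}{2m^{3/2}}\,P\circ\Phi.
\]
Since $d\Phi$ is invertible, $F_0$ is a submersion. By Proposition \ref{prop:conormal} (i), it takes values in the open unit ball $B\subset E$.

The first step is to verify the covector condition for $F_0$. Suppose that $dt=F_0^*\eta$ at some point, where $\eta\in E$. We have $\langle\eta,Py\rangle=\langle\eta,y\rangle$ for all $y\in\R^m$. Hence $dt=\Phi^*\ell$ at this point, where
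\[
\ell=\frac{\eta}{2m^{3/2}}\in E.
\]
Proposition \ref{prop:conormal} (ii) gives $\|\ell\|_1\leq 2$. Since $\ell$ lies in $E$, Theorem \ref{thm:GG} implies $|\ell|\leq 2K$. Therefore,
\begin{equation}
|\eta|\leq 4m^{3/2}K.
\label{eq:eta}
\end{equation}

We next pass from the ball to the sphere. We view $\Sphere^n$ as the unit sphere in $E\oplus\R$ and define
\[
\psi:B\to\Sphere^n,\qquad\psi(x)=\bigl(x,\sqrt{1-|x|^2}\bigr).
\]
This map is a diffeomorphism onto an open hemisphere. Its inverse is the restriction of an orthogonal projection, and hence is $1$-Lipschitz. Consequently, $|\xi|\leq|\psi^*\xi|$ for every covector $\xi$ on the hemisphere.

The composition $F=\psi\circ F_0:V\to\Sphere^n$ is a submersion. If $dt=F^*\xi$ at some point, then $dt=F_0^*\eta$ with $\eta=\psi^*\xi$. Using \eqref{eq:eta}, we obtain
\[
|\xi|\leq|\eta|\leq 4m^{3/2}K.
\]
Thus condition (ii) in Proposition \ref{prop:criterion} holds with $\Lambda=5m^{3/2}K$. By Corollary \ref{cor:width} and the inequality $m\leq 2n$, we conclude that
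\[
\width_k(\Sphere^n)\geq\frac{1}{5m^{3/2}K}\geq\frac{1}{10\sqrt2\,C_0}\;n^{-3/2}\sqrt{\frac{k}{\log(2en/k)}}.
\]
\end{proof}

\begin{remark}[The obstacle to removing the fibres] \ \\
The horizontal distribution produced in Proposition \ref{prop:criterion} depends on the conormal of the band, and the proof gives no control on its integrability. In particular, the argument does not yield a wide band in the Riemannian product $\Sphere^n\times\R^k$. We do not know whether a band of width $n^{-1-o(1)}$ over $\Sphere^n$ can have an integrable horizontal distribution.
\end{remark}

\end{document}
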